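\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumerate,tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\rgraph}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Co}{\mathrm{C}^{\bullet}}
\newcommand{\Ch}{\mathrm{C}_{\bullet}}
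\newcommand{\Cy}{\mathrm{C}^{\mathrm{cyc}}}
\newcommand{\Lin}{\mathrm{LinCat}_R}
\newcommand{\Dual}{\mathrm{LinCat}_R^{\mathrm{dual}}}
\newcommand{\RMod}{\mathrm{RMod}_R}
\newcommand{\Gd}{\Gamma^{\mathrm{dual}}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Exit}{Exit}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{Relative Calabi--Yau structures on perverse schobers\\ via duality with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Christ's theorem that the global sections of a perverse schober without singularities are relative Calabi--Yau whenever the generic stalk has a monodromy invariant Calabi--Yau structure. The proof applies to dualizable $\infty$-categories over any $\mathbb{E}_\infty$-ring spectrum and treats left and right structures together. Instead of constructing and gluing local Calabi--Yau structures, we prove Poincar\'e--Lefschetz duality for all systems of bimodules on the ribbon graph. These are generated by systems supported on one edge, for which duality is the hypothesis, and by systems for which both sides of the duality vanish.
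\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be a smooth dg algebra over a field. A class in $\HH_n(A)$ defines cap products
\[ \HH^i(A,M)\longrightarrow \HH_{n-i}(A,M) \]
for all bimodules $M$. It is a weak left $n$-Calabi--Yau structure precisely when all of these are isomorphisms. This noncommutative form of Poincar\'e duality with local coefficients goes back to Van den Bergh \cite{VdB98}. A left Calabi--Yau structure is a lift of such a class to negative cyclic homology, and proper categories have a parallel notion of right Calabi--Yau structure. Brav--Dyckerhoff \cite{BD19} developed versions of both for functors, which play the role of Poincar\'e--Lefschetz duality. Christ \cite{Chr23} extended them to dualizable $\infty$-categories linear over an $\mathbb{E}_\infty$-ring spectrum $R$ and constructed them on the global sections of perverse schobers.

This paper gives a simpler proof of the latter result. We state it and recall the earlier proofs in Section~\ref{introsec:schober}. The new argument is outlined in Section~\ref{introsec:duality}.

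\subsection{Perverse schobers and relative Calabi--Yau structures}\label{introsec:schober}

Perverse schobers were proposed in \cite{KS14} as categorified perverse sheaves. In the framework of \cite{Chr22}, a perverse schober on a surface with boundary is a constructible sheaf $\F$ of stable $\infty$-categories on a spanning ribbon graph $\rgraph$. If $\F$ has no singularities, its global sections $\Gamma(\rgraph,\F)$ form a topological Fukaya category with twisted coefficients in the generic stalk $\N$. Global sections can be evaluated at the set $\rgraph_1^\partial$ of external edges, and $\partial\F$ denotes the right adjoint of this evaluation. Forming the global sections within dualizable $\infty$-categories gives a full subcategory $\Gd(\rgraph,\F)$.

\begin{introthm}[Theorem~\ref{thm:main}, {\cite[Thm.~3 and Thm.~5.8]{Chr23}}]\label{introthm:main}
Let $\F$ be a $\rgraph$-parametrized perverse schober without singularities with values in dualizable $R$-linear $\infty$-categories.
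\begin{enumerate}[(i)]
\item If $\N$ is smooth and has a left $(n-1)$-Calabi--Yau structure fixed by the monodromy, then $\partial\F\colon\prod_{e\in\rgraph_1^\partial}\F(e)\to\Gamma(\rgraph,\F)$ has a left $n$-Calabi--Yau structure.
\item If $\N$ is proper and has a right $(n-1)$-Calabi--Yau structure fixed by the monodromy, then the evaluation $\Gd(\rgraph,\F)\to\prod_{e\in\rgraph_1^\partial}\F(e)$ has a right $n$-Calabi--Yau structure.
\end{enumerate}
\end{introthm}

For framed surfaces and coefficients in a field, part (i) is due to Brav--Dyckerhoff \cite{BD19}. Shende--Takeda \cite{ST16} obtain related results for arboreal skeleta of any dimension, from a local-to-global principle for (co)sheaves of dg categories.

The proof of the general statement in \cite{Chr23} begins with gluing theorems for left and right Calabi--Yau structures. It then treats the triangle, by computing the Serre functor of the $A_2$-quiver and comparing two cofiber sequences. The result is tensored with $\N$, and triangles are glued to polygons. Finally, the graph is contracted to one vertex, the schober is put into a normal form using a classification by monodromy, and the sides of the polygon are glued.

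\subsection{Duality with coefficients}\label{introsec:duality}

Our proof uses none of these steps. We consider \emph{coefficient systems} on $\rgraph$, which consist of a bimodule at each vertex and edge and a map for each halfedge. Such a system has cochains and cellular Borel--Moore chains, and each bimodule over the global sections gives an example. The monodromy hypothesis says that the Calabi--Yau classes on the edges form a cycle. We show that the cap product with this cycle is an equivalence for \emph{every} coefficient system.

The stronger statement is easier to prove, because coefficient systems have two simple kinds of generators.
\begin{itemize}
\item For a system supported on one edge, duality is the Calabi--Yau property of $\N$.
\item For a system attached to a corner of $\rgraph$, the chains and the cochains both vanish.
\end{itemize}
In particular, no cap product has to be computed at a vertex. Besides the definitions, we use only three general facts about traces and dualizable $\infty$-categories, stated in Section~\ref{subsec:traces}. The same formalism also gives the two gluing theorems \cite[Thms.~1 and 2]{Chr23} in a few lines, see Theorem~\ref{thm:glue}.

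\medskip\noindent{\bf Relation to earlier ideas}

The resolution of the identity functor in Lemma~\ref{lem:descent} also underlies the gluing theorems, see \cite{BD19} and \cite[Props.~3.10, 3.13]{Chr23}. Taking a Borel--Moore cycle on the skeleton as the fundamental class is an idea of \cite{ST16}. For trivalent vertices, the additivity computation of Lemma~\ref{lem:cycle} appears in \cite[Lem.~5.6]{Chr23}. Coefficient systems are a version of the bimodules over diagrams of algebras of Gerstenhaber--Schack \cite{GS83}, and cap products relative to a single functor are studied in \cite{She26}. The comparison of the two adjoints of evaluation in Lemma~\ref{lem:boundary} is known, see \cite[Thm.~5.2.5]{CDW23} and \cite{Chr25}, and we include a proof only to be self-contained. To our knowledge, the reduction to edges and corners is new.

\subsection{Notation}

Our conventions on $\infty$-categories are those of \cite{HTT,HA}, and gradings are homological. We fix an $\mathbb{E}_\infty$-ring spectrum $R$. We write $\Mor$ for morphism spectra or $R$-modules, and $V^*=\Mor(V,R)$ for the dual of an $R$-module $V$.

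\section{Linear \texorpdfstring{$\infty$}{infinity}-categories and Hochschild homology}

In this section, we list the results that we quote and introduce a notation covering the left and the right theory at once.

\subsection{Traces}\label{subsec:traces}

Let $\Lin$ be the $\infty$-category of presentable $R$-linear $\infty$-categories. A morphism in $\Lin$ is \emph{dualizable} if its right adjoint preserves colimits, in which case the adjoint is $R$-linear. Dualizable functors are closed under finite limits and colimits. The dualizable objects and functors form a subcategory $\Dual$.

For $\C\in\Dual$, let $\End(\C)\simeq\C\otimes\C^\vee$ be the $\infty$-category of $R$-linear endofunctors, which we also call bimodules. The evaluation pairing is the trace $\Tr\colon\End(\C)\to\RMod$. One calls $\C$ \emph{smooth} if $\Tr$ has a left adjoint, and then $\Tr(M)\simeq\Mor(\id_\C^!,M)$ for a bimodule $\id_\C^!$. One calls $\C$ \emph{proper} if $\Tr$ is dualizable, and then $\Tr(M)^*\simeq\Mor(M,\id_\C^*)$ for a bimodule $\id_\C^*$. We use the following facts.

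\begin{enumerate}[(I)]
\item \emph{Functoriality} \cite[\S 2]{HSS17}, \cite[Lem.~4.1]{BD21}. The pairs $(\C,M)$ form an $\infty$-category $\mathbf{End}$. A morphism $(\B,N)\to(\C,M)$ is a dualizable functor $F$ with a transformation $FN\to MF$. The trace is a functor on $\mathbf{End}$. If $F\dashv G$, it sends this morphism to
\[ \Tr(N)\to\Tr(NGF)\simeq\Tr(FNG)\to\Tr(MFG)\to\Tr(M)\,, \]
where the equivalence is the cyclic symmetry. The functor $\HH(\C)=\Tr(\id_\C)$ on $\Dual$ carries an $S^1$-action.
\item \emph{Additivity.} The functor $\HH$ sends localization sequences to cofiber sequences \cite[Thm.~3.4]{HSS17}. Applied to $\Fun(\Delta^1,\C)$, this gives Waldhausen additivity: a cofiber sequence $F'\to F\to F''$ of dualizable functors yields an $S^1$-equivariant homotopy $\HH(F)\simeq\HH(F')+\HH(F'')$. In particular, $[1]$ acts by $-1$.
\item \emph{Colimits and pullbacks} \cite[Props.~1.65, 1.87]{Efi24}. Colimits in $\Dual$ are computed in $\Lin$, and are thus limits along the right adjoints. A pullback in $\Dual$ embeds fully faithfully into the pullback in $\Lin$.
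\end{enumerate}

\subsection{Chains and cochains}

Transformations $FN\to MF$ correspond by adjunction to transformations $N\to GMF$, and also to transformations $FNG\to M$. Hence $\mathbf{End}\to\Dual$ is a Cartesian and a coCartesian fibration.

From now on, we work in one of the two cases of the following table. In each, $\bE\to\bB$ is a Cartesian fibration with stable fibers $\bE_\C$, and $\Ch$ is a functor $\bE\to\RMod$ which is exact on the fibers.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
 & left case & right case\\
\midrule
$\bE\to\bB$ & $\mathbf{End}\to\Dual$ & $\mathbf{End}^{\mathrm{op}}\to(\Dual)^{\mathrm{op}}$\\
fiber $\bE_\C$ & $\End(\C)$ & $\End(\C)^{\mathrm{op}}$\\
morphism $f\colon\B\to\C$ in $\bB$ & $F\colon\B\to\C$, $F\dashv G$ & $F\colon\C\to\B$, $F\dashv G$\\
pullback $f^*M$ & $GMF$ & $FMG$\\
its left adjoint $f_!N$ & $FNG$ & $GNF$\\
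$P_f=f_!\id_\B\to\id_\C$ in $\bE_\C$ & counit $FG\to\id_\C$ & unit $\id_\C\to GF$\\
cochains $\Co(M)=\Mor_{\bE_\C}(\id_\C,M)$ & $\Mor(\id_\C,M)$ & $\Mor(M,\id_\C)$\\
chains $\Ch(M)$ & $\Tr(M)$ & $\Tr(M)^*$\\
cyclic chains $\Cy(\C)\to\Ch(\id_\C)$ & $\HH(\C)^{S^1}$ & $(\HH(\C)_{S^1})^*$\\
\bottomrule
\end{tabular}
\end{center}
For $f\colon\B\to\C$ and $M\in\bE_\C$, the canonical morphisms $\id_\B\to f^*\id_\C$ and $(\B,f^*M)\to(\C,M)$ give a \emph{restriction} $\Co(M)\to\Co(f^*M)$ and a \emph{corestriction} $\Ch(f^*M)\to\Ch(M)$.

\begin{lemma}\label{lem:P}
There are equivalences
\[ \Co(f^*M)\simeq\Mor_{\bE_\C}(P_f,M)\,,\qquad \Ch(f^*M)\simeq\Ch(P_f\circ M)\,, \]
under which restriction and corestriction are induced by $P_f\to\id_\C$. They are natural in $M$ and compatible with commutative triangles over $\C$.
\end{lemma}

\begin{proof}
The first equivalence is the adjunction $f_!\dashv f^*$. For the second, let $X$ be an $R$-linear functor in the direction opposite to $F$. The identity of $FXF$ is a morphism from $XF$ to $FX$ in $\mathbf{End}$. By (I) and a triangle identity, its trace is the cyclic symmetry, hence an equivalence. The morphism defining the corestriction factors in $\mathbf{End}$ as
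\[ (\B,GMF)\to(\C,FGM)\to(\C,M)\,,\quad\text{respectively}\quad(\C,M)\to(\C,MGF)\to(\B,FMG)\,, \]
where the morphism over $F$ is of the kind just described. In the right case, we also use $\Tr(MGF)\simeq\Tr(GFM)$. These factorizations are compatible with composition, because the (co)unit of a composite adjunction is the composite of the (co)units.
\end{proof}

\section{Relative Calabi--Yau structures}

We first express the Calabi--Yau condition by cap products. In Section~\ref{subsec:systems}, we translate it into a condition on coefficient systems. The words ``smooth (proper)'' mean smooth in the left case and proper in the right case.

\subsection{Left and right Calabi--Yau structures}

Let $f\colon\B\to\C$ be a morphism in $\bB$ between smooth (proper) $\infty$-categories. We set
\[ \Cy(f)=\cof\big(\Cy(\B)\to\Cy(\C)\big)\,,\qquad \Ch(f;M)=\cof\big(\Ch(f^*M)\to\Ch(M)\big)\,. \]
The functor $\Ch$ on $\bE_\C$ is corepresented by $\omega_\C=\id_\C^!$, respectively $\omega_\C=\id_\C^*$. The corestriction is thus corepresented by a morphism $\omega_\C\to f_!\omega_\B$.

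A class $\sigma\in\pi_n\Cy(f)$ has a boundary $\partial\sigma\in\pi_{n-1}\Cy(\B)$, which gives a morphism $\omega_\B\to\id_\B[1-n]$. It also has an image in $\pi_n\Ch(f;\id_\C)$. This image is a null-homotopy of the composite $\omega_\C\to f_!\omega_\B\to P_f[1-n]\to\id_\C[1-n]$, and so determines a morphism of cofiber sequences in $\bE_\C$:
\begin{equation}\label{eq:CY}
\begin{tikzcd}
\omega_\C\arrow[r]\arrow[d] & f_!\omega_\B\arrow[r]\arrow[d,"f_!(\partial\sigma)"] & \cof\arrow[d]\\
\fib\arrow[r] & {P_f[1-n]}\arrow[r] & {\id_\C[1-n]}
\end{tikzcd}
\end{equation}

\begin{definition}[{\cite{BD19}, \cite[\S\S 3.1, 3.2]{Chr23}}]
The class $\sigma$ is a left (right) \emph{$n$-Calabi--Yau structure} on $F$ if the vertical morphisms in \eqref{eq:CY} are equivalences. For $\B=0$, it is called an $n$-Calabi--Yau structure on $\C$.
\end{definition}

In the right case, reading \eqref{eq:CY} in $\End(\C)$ gives the usual diagram up to a shift.

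\begin{definition}
Let $\K$ be a stable $\infty$-category with an object $\one$, let $\Phi\colon\K\to\RMod$ be exact and let $\sigma\in\pi_n\Phi(\one)$. The \emph{cap product} with $\sigma$ is the map
\[ \pi_0\Mor(\one,M)\longrightarrow\pi_n\Phi(M)\,,\qquad\varphi\mapsto\Phi(\varphi)(\sigma)\,. \]
We say that $\sigma$ \emph{satisfies duality at} $M$ if this map is bijective for all shifts of $M$.
\end{definition}

By the five lemma, the objects at which $\sigma$ satisfies duality form a stable subcategory. For a cyclic class, we apply this notion to its image in the chains.

\begin{lemma}\label{lem:cap}
A class $\sigma\in\pi_n\Cy(f)$ is an $n$-Calabi--Yau structure if and only if for all $M\in\bE_\C$
\begin{enumerate}[(a)]
\item $\partial\sigma$ satisfies duality at $f^*M$, for $\one=\id_\B$ and $\Phi=\Ch$, and
\item $\sigma$ satisfies duality at $M$, for $\one=\id_\C$ and $\Phi=\Ch(f;-)$.
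\end{enumerate}
In particular, a class in $\Cy(\C)$ is Calabi--Yau if and only if it satisfies duality at all bimodules.
\end{lemma}

\begin{proof}
The objects $f_!\omega_\B$ and $\cof[-1]$ corepresent $\Ch(f^*-)$ and $\Ch(f;-)$. Applying $\Mor(-,M)$ to the middle and the right vertical morphism in \eqref{eq:CY} therefore gives the cap products in (a) and (b). The claim follows from the Yoneda lemma and two-out-of-three.
\end{proof}

\subsection{Coefficient systems on graphs}\label{subsec:systems}

A graph $\rgraph$ consists of finite sets of vertices and halfedges, a vertex $v(h)$ for each halfedge $h$, and an involution $\tau$ of the halfedges. Edges are the orbits of $\tau$, and $e(h)$ denotes the orbit of $h$. The fixed points form the set $\rgraph_1^\partial$ of external edges; the other edges are internal. We write $\mathrm{H}(v)$ for the set of halfedges at $v$. The category $\Exit(\rgraph)$ has the vertices and edges as objects and one arrow $v(h)\to e(h)$ for each $h$. No two of these arrows are composable.

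Choose signs $\epsilon_h$ with $\epsilon_{\tau h}=-\epsilon_h$ for internal and $\epsilon_h=1$ for external halfedges. For a diagram $A\colon\Exit(\rgraph)^{\mathrm{op}}\to\RMod$, let $d=\sum_h\epsilon_hA(h)\colon\bigoplus_eA_e\to\bigoplus_vA_v$. The colimit of $A$ is the cofiber of the restriction of $d$ to the internal edges, so that
\begin{equation}\label{eq:BM}
\cof(d)\simeq\cof\Big(\bigoplus_{e\in\rgraph_1^\partial}A_e\to\colim A\Big)\,.
\end{equation}

Fix a diagram $\Exit(\rgraph)^{\mathrm{op}}\to\bB$, $z\mapsto\C_z$, with arrows $f_h\colon\C_{e(h)}\to\C_{v(h)}$. Let $\C$ be its colimit, with morphisms $f_z\colon\C_z\to\C$ and $f_\partial\colon\prod_{e\in\rgraph_1^\partial}\C_e\to\C$. We abbreviate $h^*=f_h^*$, $z^*=f_z^*$ and $P_z=P_{f_z}$.

\begin{lemma}\label{lem:descent}
For $M\in\bE_\C$, restriction and corestriction induce equivalences
\[ \Co(M)\simeq\lim_z\Co(z^*M)\,,\qquad\colim_z\Ch(z^*M)\simeq\Ch(M)\,. \]
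If all $\C_z$ are smooth (proper), then so is $\C$.
\end{lemma}

\begin{proof}
Let $\ev_z\colon\C\to\C_z$ be the right adjoint of $f_z$ in the left case, and $f_z$ itself in the right case. A limit over $\Exit(\rgraph)$ is a pullback of finite products. Thus (III) gives, in both cases,
\begin{equation}\label{eq:ff}
\Mor_\C(X,Y)\simeq\lim_z\Mor_{\C_z}(\ev_zX,\ev_zY)\,.
\end{equation}
The right-hand side is $\lim_z\Mor(P_zX,Y)$, respectively $\lim_z\Mor(X,P_zY)$. Hence $\colim_zP_z\simeq\id_\C$ in $\bE_\C$, and Lemma~\ref{lem:P} gives both equivalences.

In the left case, $\Tr\simeq\colim_z\Tr\circ z^*$ is then a finite colimit of functors preserving limits, and so has a left adjoint. In the right case, $\Tr\simeq\lim_z\Tr\circ z^*$ is a finite limit of dualizable functors.
\end{proof}

\begin{definition}
A \emph{coefficient system} is a lift of the diagram $z\mapsto\C_z$ to $\bE$. Equivalently, it is a family of bimodules $M_z\in\bE_{\C_z}$ with arbitrary morphisms $\phi_h\colon M_{e(h)}\to h^*M_{v(h)}$. Coefficient systems form a stable $\infty$-category $\K$, with finite limits computed componentwise.
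\end{definition}

There are three basic examples. The identity bimodules form a system $\one$. A bimodule $M\in\bE_\C$ gives the Cartesian lift $rM=(z^*M)_z$. A bimodule $X\in\bE_{\C_z}$ gives the system $\delta_z(X)$ with value $X$ at $z$ and zero elsewhere. Every system $M$ lies in a cofiber sequence
\begin{equation}\label{eq:devissage}
\bigoplus_v\delta_v(M_v)\longrightarrow M\longrightarrow\bigoplus_e\delta_e(M_e)\,.
\end{equation}

\begin{construction}\label{constr:chains}
The cochains and chains of a coefficient system $M$ are
\begin{align}
\Co(\rgraph;M)&=\Mor_\K(\one,M)\simeq\fib\Big(\bigoplus_z\Co(M_z)\to\bigoplus_h\Co(h^*M_{v(h)})\Big)\,,\label{eq:cochains}\\
\Ch(\rgraph;M)&=\cof\Big(d\colon\bigoplus_e\Ch(M_e)\to\bigoplus_v\Ch(M_v)\Big)\,.\label{eq:chains}
\end{align}
In \eqref{eq:cochains}, the $h$-component is the difference of the restriction from $v(h)$ and the map induced by $\phi_h$. In \eqref{eq:chains}, the halfedge $h$ acts by $\phi_h$ followed by corestriction.

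Let $\Cy(\rgraph)$ be the cofiber of $d$ for the diagram $z\mapsto\Cy(\C_z)$. A class $\sigma\in\pi_n\Cy(\rgraph)$ determines
\begin{itemize}
\item boundary classes $\sigma_e\in\pi_{n-1}\Cy(\C_e)$ for all edges $e$,
\item a class in $\pi_n\Ch(\rgraph;\one)$, and hence a cap product on $\K$, and
\item by \eqref{eq:BM}, a class $\bar\sigma\in\pi_n\Cy(f_\partial)$ with boundary $(\sigma_e)_{e\in\rgraph_1^\partial}$.
\end{itemize}
\end{construction}

\begin{proposition}\label{prop:criterion}
Let all $\C_z$ be smooth (proper) and let $\sigma\in\pi_n\Cy(\rgraph)$.
\begin{enumerate}[(1)]
\item For an edge $e$, the class $\sigma$ satisfies duality at $\delta_e(X)$ if and only if $\sigma_e$ does so at $X$.
\item The class $\bar\sigma$ is an $n$-Calabi--Yau structure on $f_\partial$ if and only if, for all $M\in\bE_\C$, the class $\sigma$ satisfies duality at $rM$ and at $\delta_e(e^*M)$ for all $e\in\rgraph_1^\partial$.
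\end{enumerate}
\end{proposition}

\begin{proof}
The cochains of $\delta_e(X)$ are $\Co(X)$ and its chains are $\Ch(X)[1]$. The boundary map $\Ch(\rgraph;M)\to\Ch(M_e)[1]$ is natural in $M$, so it identifies the two cap products. This shows (1).

The (co)chains of a bimodule over a finite product are the sum of those of its pullbacks to the factors. By (1), the condition on the systems $\delta_e(e^*M)$ is therefore condition (a) of Lemma~\ref{lem:cap}.

The morphism $\one\to r(\id_\C)$ and the corestrictions induce maps
\[ \Co(M)\to\Co(\rgraph;rM)\,,\qquad\Ch(\rgraph;rM)\to\Ch(f_\partial;M)\,. \]
Since the $\phi_h$ of $rM$ are equivalences, \eqref{eq:cochains} computes $\lim_z\Co(z^*M)$. Both maps are thus equivalences, by Lemma~\ref{lem:descent} and \eqref{eq:BM}. Their composite with the cap product with $\sigma$ is natural in $M$. It sends the identity of $\id_\C$ to the image of $\bar\sigma$, because $(\C_z,\id)\to(\C_z,z^*\id)\to(\C,\id)$ is the cocone defining $\bar\sigma$. By the Yoneda lemma, it is the cap product with $\bar\sigma$. The condition on $rM$ is therefore condition (b).
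\end{proof}

\section{Perverse schobers on surfaces with boundary}

In this section, we recall perverse schobers without singularities, unwind the monodromy hypothesis, and compare the two adjoints of evaluation. Let $\rgraph$ be a connected ribbon graph, and denote by $h+1$ the counterclockwise successor of $h$ at $v(h)$.

\subsection{Perverse schobers}\label{subsec:schobers}

For $m\geq1$, let $\N_m$ be the $\infty$-category of diagrams in $\N$ of the form
\[ 0=x_m\to x_{m-1}\to\dots\to x_1\to x_0=0\,, \]
equipped with the functors $j_h(x)=\cof(x_{h+1}\to x_h)$ for $0\leq h\leq m-1$. Thus $\N_1=0$, and $\N_m\simeq\Fun(\Delta^{m-2},\RMod)\otimes\N$ for $m\geq2$. The first factor consists of the representations of the $A_{m-1}$-quiver and is smooth and proper. Hence $\N_m$ is smooth (proper) whenever $\N$ is.

\begin{definition}[{\cite{Chr22}, \cite[\S 4.2]{Chr23}}]
A functor $\F\colon\Exit(\rgraph)\to\Dual$ is a \emph{perverse schober without singularities} with generic stalk $\N$ if the following holds at each vertex $v$, of valency $m$. The cyclically ordered family of functors $j_h\colon\F(v)\to\F(e(h))$, $h\in\mathrm{H}(v)$, is equivalent to the family $j_0,\dots,j_{m-1}\colon\N_m\to\N$.

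We write $\Gamma(\rgraph,\F)$ and $\Gd(\rgraph,\F)$ for the limits of $\F$ in $\Lin$ and in $\Dual$.\footnote{For compactly generated $\F$, one may instead define $\Gd(\rgraph,\F)$ as the Ind-completion of the pointwise compact sections. Our proof applies unchanged, since it uses $\Gd(\rgraph,\F)$ only through \eqref{eq:ff}.} The functor $\partial\F$ is the right adjoint of $(\ev_e)\colon\Gamma(\rgraph,\F)\to\prod_{e\in\rgraph_1^\partial}\F(e)$.
\end{definition}

The local model of \cite{Chr23} uses the functors $\varrho_{h+1}=j_h[h-1]$. These shifts do not change the family up to equivalence.

Let $m\geq2$ and denote the adjoints of $j_h$ by $i_h\dashv j_h\dashv k_h$. For $X\in\N$ and $1\leq l\leq m-1$, let $s_l(X)$ be the diagram with $x_l=X$ and zeros elsewhere. Let $c(X)$ be the diagram with $x_{m-1}=\dots=x_1=X$. The universal property of the cofiber gives
\begin{equation}\label{eq:adjoints}
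i_h=s_{h+1}[-1]\ \ (h\leq m-2)\,,\quad i_{m-1}=c\,,\qquad k_0=c[-1]\,,\quad k_h=s_h\ \ (h\geq1)\,.
\end{equation}
We read off three properties.
\begin{enumerate}[(S1)]
\item The functors $i_h$ and $k_h$ are fully faithful, and $j_{h'}i_h\simeq0$ unless $h'\in\{h,h+1\}$.
\item The \emph{transport} $t_h=j_{h+1}i_h$ is an equivalence, and $i_h\simeq k_{h+1}t_h$. In the model, $t_h=[\pm1]$.
\item Every $x\in\N_m$ has a functorial finite filtration with graded pieces $s_l(x_l)$, obtained by replacing initial segments of the diagram with zeros.
\end{enumerate}

\subsection{Monodromy of perverse schobers}\label{subsec:monodromy}

We recall the definition from \cite[\S 4.3]{Chr23}. Let $\Sigma$ be the surface obtained by thickening $\rgraph$, and let $\Sigma'$ be the complement of the vertices. A path passing one step counterclockwise around a vertex of valency at least two, from $h$ to $h+1$, has transport $t_h$. Composing transports assigns an autoequivalence $\F^\to(\gamma)$ of $\N=\F(e_0)$ to each loop $\gamma$ in $\Sigma'$ based on a chosen edge $e_0$.

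The surface $\Sigma'$ has a line field $\nu_\rgraph$ which is tangent to the edges, and whose other leaves near a vertex run from one halfedge to the next. Given a loop of frames over $\gamma$, let $w$ be the number of half-turns of its first vector relative to $\nu_\rgraph$. The \emph{monodromy} $\mathcal{L}\F$ along this loop is $\F^\to(\gamma)[w]$.

Now $w$ is even if and only if $\nu_\rgraph$ is orientable along $\gamma$. By (II), the action $(-1)^w\F^\to(\gamma)$ on $\Cy(\N)$ thus depends only on $\gamma$. (In the right case, an equivalence acts by pullback along its inverse.) This is the local system $\Cy(\mathcal{L}\F)$, which extends to $\Sigma$.

\begin{lemma}\label{lem:monodromy}
Let $\eta\in\pi_{n-1}\Cy(\N)$ be fixed by $\Cy(\mathcal{L}\F)$. Then there are classes $\eta_h\in\pi_{n-1}\Cy(\F(e(h)))$, each the image of $\pm\eta$ under an equivalence, such that
\[ \eta_{h+1}=-t_h\eta_h\ \text{ if $v(h)$ has valency at least two},\qquad\eta_{\tau h}=-\eta_h\ \text{ if $e(h)$ is internal}. \]
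\end{lemma}

\begin{proof}
Call the passages $h\to h+1$ and $h\to\tau h$ in the statement, and their inverses, \emph{moves}. They connect all halfedges. Assign $\eta$ to a halfedge of $e_0$ and propagate it by the two formulas. We must check that a closed sequence of $N$ moves, starting at this halfedge, returns $\eta$. Such a sequence traces a loop $\gamma$ in $\Sigma'$ and acts by $(-1)^N\F^\to(\gamma)$.

At each halfedge $h$, orient $\nu_\rgraph$ away from $v(h)$. Every move reverses this orientation. Indeed, a leaf which enters along $h$ exits along $h+1$, and the two halves of an edge point in opposite directions. Hence $N\equiv w\pmod 2$, so the sequence acts by the monodromy.
\end{proof}

\subsection{The boundary functor}

Proposition~\ref{prop:criterion} concerns the left adjoint of evaluation, whereas $\partial\F$ is the right adjoint. The next lemma serves only to pass from one to the other.

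\begin{lemma}\label{lem:boundary}
The left adjoint of $(\ev_e)_{e\in\rgraph_1^\partial}$ is equivalent to $\partial\F\circ T$ for an $R$-linear autoequivalence $T$ of $\prod_{e\in\rgraph_1^\partial}\F(e)$.
\end{lemma}

\begin{proof}
The claim is trivial if $\rgraph$ has no external edge or only one halfedge. Otherwise, any vertex of valency one is joined to a halfedge $h$ at a vertex of valency $m\geq2$. Deleting it and its edge, and replacing $\F(v(h))$ by $\ker j_h\simeq\N_{m-1}$, gives a schober with the same global sections and evaluations. We may thus assume that all valencies are at least two.

Starting from an external halfedge $h_0$, iterate the permutation $h_{l+1}=\tau(h_l+1)$ until it first returns to an external halfedge $h_{p+1}$. Write $e_l=e(h_l)$. The assignment $e_0\mapsto e_{p+1}$ permutes the external edges. For $X_0\in\F(e_0)$, put $X_{l+1}=t_{h_l}X_l$ and
\[ S_v=\bigoplus_{0\leq l\leq p,\ v(h_l)=v}i_{h_l}X_l\,. \]
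The $l$-th summand restricts to $X_l$ along $h_l$, to $X_{l+1}$ along $h_l+1$, and to zero along the other halfedges. The restrictions along both halves of an internal edge $e$ are therefore $\bigoplus_{l\colon e_l=e}X_l$, so the $S_v$ form a global section $S$. For any global section $Y$, formula \eqref{eq:ff} and $i_{h_l}X_l\simeq k_{h_l+1}X_{l+1}$ give
\begin{align*}
\Mor(S,Y)&\simeq\fib\Big(\bigoplus_{l=0}^{p}\Mor(X_l,Y_{e_l})\to\bigoplus_{l=1}^{p}\Mor(X_l,Y_{e_l})\Big)\simeq\Mor(X_0,Y_{e_0})\,,\\
\Mor(Y,S)&\simeq\fib\Big(\bigoplus_{l=1}^{p+1}\Mor(Y_{e_l},X_l)\to\bigoplus_{l=1}^{p}\Mor(Y_{e_l},X_l)\Big)\simeq\Mor(Y_{e_{p+1}},X_{p+1})\,.
\end{align*}
The last equivalence in each line holds because the map is bidiagonal, with $\pm\id$ between summands of equal index. All of this is natural in $X_0$ and $Y$. The left adjoint of $\ev_{e_0}$ is hence the composite of the equivalence $X_0\mapsto X_{p+1}$ with the right adjoint of $\ev_{e_{p+1}}$.
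\end{proof}

\section{Calabi--Yau structures and perverse schobers}

We make two observations at a vertex in Section~\ref{subsec:local} and deduce the theorem in Section~\ref{subsec:global}. Section~\ref{subsec:glue} is an independent complement.

A schober $\F$ without singularities gives a diagram $\C_z=\F(z)$ as in Section~\ref{subsec:systems}. In the left case, $f_h$ is the adjunction $i_h\dashv j_h$ and $\C=\Gamma(\rgraph,\F)$. In the right case, $f_h$ is the adjunction $j_h\dashv k_h$ and $\C=\Gd(\rgraph,\F)$.

\subsection{Cycles and corners}\label{subsec:local}

Fix a vertex $v$ of valency $m\geq2$ and identify $\F(v)$ with $\N_m$.

\begin{lemma}\label{lem:cycle}
If $\eta_{h+1}=-t_h\eta_h$ for all $h\in\mathrm{H}(v)$, then $\sum_{h\in\mathrm{H}(v)}\Cy(f_h)(\eta_h)=0$.
\end{lemma}

\begin{proof}
In the model, $t_h=[\pm1]$, so all $\eta_h$ are equal. It therefore suffices that $\sum_h\HH(i_h)$ and $\sum_h\HH(j_h)$ vanish $S^1$-equivariantly. By \eqref{eq:adjoints} and (II), the first sum is $\HH(c)-\sum_l\HH(s_l)$, which is zero by (S3). The second is the telescoping sum $\sum_h\big(\HH(x_h)-\HH(x_{h+1})\big)$, where $x_h\colon\N_m\to\N$ denotes the $h$-th entry.
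\end{proof}

We call $Y\in\End(\F(v))$ a \emph{corner bimodule} if it factors through some $i_h$, or equivalently through $k_{h+1}$.

\begin{lemma}\label{lem:corner}
The corner bimodules generate $\End(\F(v))$ as a stable subcategory. For each corner bimodule $Y$, there are distinct halfedges $a,b\in\mathrm{H}(v)$ such that
\begin{enumerate}[(1)]
\item the pullbacks of $Y$ along all other halfedges vanish,
\item the restriction $\Co(Y)\to\Co(a^*Y)$ is an equivalence, and
\item the corestriction $\Ch(b^*Y)\to\Ch(Y)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
By (S3), any bimodule $M$ has a finite filtration with graded pieces $s_l\circ x_l\circ M$, and these are corner bimodules. Let $Y$ factor through $i_h$. We take $\{a,b\}=\{h,h+1\}$, so that (1) follows from (S1). For (2) and (3), we use Lemma~\ref{lem:P} and the full faithfulness in (S1).

In the left case, let $(a,b)=(h+1,h)$. The functor $j_a$ inverts $i_aj_a\to\id$ and $Y$ factors through its right adjoint $k_a$. Thus $\Mor(\id,Y)\simeq\Mor(i_aj_a,Y)$. Since $Y$ factors through $i_b$, we have $i_bj_bY\simeq Y$.

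In the right case, let $(a,b)=(h,h+1)$. The functor $j_a$ inverts $\id\to k_aj_a$ and $Y$ factors through its left adjoint $i_a$. Thus $\Mor(Y,\id)\simeq\Mor(Y,k_aj_a)$. Since $Y$ factors through $k_b$, we have $Y\simeq k_bj_bY$.
\end{proof}

\subsection{Calabi--Yau structures on global sections}\label{subsec:global}

\begin{theorem}\label{thm:main}
Let $\F\colon\Exit(\rgraph)\to\Dual$ be a perverse schober without singularities, with generic stalk $\N$.
\begin{enumerate}[(i)]
\item Let $\N$ be smooth, with a left $(n-1)$-Calabi--Yau structure $\eta\in\pi_{n-1}\HH(\N)^{S^1}$ fixed by the monodromy. Then $\Gamma(\rgraph,\F)$ is smooth and
\[ \partial\F\colon\prod_{e\in\rgraph_1^\partial}\F(e)\longrightarrow\Gamma(\rgraph,\F) \]
admits a left $n$-Calabi--Yau structure.
\item Let $\N$ be proper, with a right $(n-1)$-Calabi--Yau structure $\eta\in\pi_{n-1}(\HH(\N)_{S^1})^*$ fixed by the monodromy. Then $\Gd(\rgraph,\F)$ is proper and
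\[ (\ev_e)\colon\Gd(\rgraph,\F)\longrightarrow\prod_{e\in\rgraph_1^\partial}\F(e) \]
admits a right $n$-Calabi--Yau structure.
\end{enumerate}
\end{theorem}

\begin{proof}
We work in the left case for (i) and in the right case for (ii). All $\F(z)$ are smooth (proper), hence so is $\C$ by Lemma~\ref{lem:descent}. Vertices of valency one have $\F(v)=0$ and contribute nothing below.

\emph{The class.} Take the classes $\eta_h$ of Lemma~\ref{lem:monodromy}. Then $\eta_e=\epsilon_h\eta_h$ depends only on the edge $e=e(h)$, and it is an $(n-1)$-Calabi--Yau structure on $\F(e)$. Lemma~\ref{lem:cycle} says that $d$ annihilates the family $(\eta_e)$. We choose any class $\sigma\in\pi_n\Cy(\rgraph)$ with $\sigma_e=\eta_e$ for all $e$, and claim that it satisfies duality at every coefficient system.

\emph{Edges.} Duality holds at all $\delta_e(X)$, by Proposition~\ref{prop:criterion}(1) and Lemma~\ref{lem:cap}.

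\emph{Corners.} Let $Y$ be a corner bimodule at $v$, with $a,b$ as in Lemma~\ref{lem:corner}. Define a system $M$ by
\[ M_v=Y\,,\qquad M_{e(b)}=b^*Y\,,\qquad\phi_b=\id\,, \]
with all other bimodules and morphisms zero. This also makes sense if $e(b)$ is a loop. By \eqref{eq:chains}, the chains of $M$ are the cofiber of the corestriction $\Ch(b^*Y)\to\Ch(Y)$, so they vanish. By \eqref{eq:cochains}, the cochains of $M$ are the fiber of
\[ \Co(Y)\oplus\Co(b^*Y)\longrightarrow\Co(a^*Y)\oplus\Co(b^*Y)\,,\qquad(\varphi,\psi)\mapsto(\varphi|_a\,,\ \varphi|_b-\psi)\,. \]
This map is triangular with invertible diagonal, so the cochains vanish as well. Thus duality holds at $M$. By the cofiber sequence $\delta_v(Y)\to M\to\delta_{e(b)}(b^*Y)$, it holds at $\delta_v(Y)$.

\emph{Conclusion.} Corner bimodules generate, so duality holds at $\delta_v(Y)$ for every bimodule $Y$. The claim now follows from \eqref{eq:devissage}. By Proposition~\ref{prop:criterion}(2), $\bar\sigma$ is an $n$-Calabi--Yau structure on $f_\partial$. In the right case, this is (ii). In the left case, $f_\partial\simeq\partial\F\circ T$ by Lemma~\ref{lem:boundary}, and transporting $\bar\sigma$ along the equivalence $T$ gives (i).
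\end{proof}

\subsection{Gluing Calabi--Yau structures}\label{subsec:glue}

We return to an arbitrary graph and diagram as in Section~\ref{subsec:systems}. For two vertices with one internal edge between them and one external edge at each, the following statement specializes to the gluing theorems \cite[Thms.~1 and 2]{Chr23}. The left case for dg categories is due to \cite{BD19}.

\begin{theorem}\label{thm:glue}
Let all $\C_z$ be smooth (proper). Suppose that for each vertex $v$ the morphism $\prod_{h\in\mathrm{H}(v)}\C_{e(h)}\to\C_v$ has an $n$-Calabi--Yau structure $\sigma^v$, and that the two boundary classes on each internal edge add up to zero. Then the $\sigma^v$ lift to a class $\sigma\in\pi_n\Cy(\rgraph)$, and for each such lift, $\bar\sigma$ is an $n$-Calabi--Yau structure on $f_\partial$.
\end{theorem}

\begin{proof}
Let $\rgraph_v$ be the graph with the single vertex $v$ and external edges $\mathrm{H}(v)$. Diagrams and coefficient systems pull back to $\rgraph_v$, where the colimit is $\C_v$. The maps $(\epsilon_h)\colon A_e\to\bigoplus_{h\in e}A_e$ induce natural maps from the cofiber of $d$ on $\rgraph$ to that on $\rgraph_v$. They form a fiber sequence
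\[ \Cy(\rgraph)\longrightarrow\bigoplus_v\Cy(\rgraph_v)\longrightarrow\bigoplus_{e\text{ internal}}\Cy(\C_e)[1]\,, \]
whose second map adds the two boundary classes. Hence a lift $\sigma$ exists.

Let $Y\in\bE_{\C_v}$. By Proposition~\ref{prop:criterion}(2) for $\rgraph_v$, the class $\sigma^v$ satisfies duality at $rY$ and at its edge parts. By \eqref{eq:devissage}, it does so at $\delta_v(Y)$. Pullback to $\rgraph_v$ identifies the chains, cochains and cap products of $\delta_v(Y)$, so $\sigma$ satisfies duality at $\delta_v(Y)$. By Proposition~\ref{prop:criterion}(1), it also does so at $\delta_{e(h)}(h^*Y)$ for all $h\in\mathrm{H}(v)$.

Now let $M\in\bE_\C$ and take $Y=v^*M$. We find that $\sigma$ satisfies duality at all $\delta_z(z^*M)$, and hence at $rM$. Proposition~\ref{prop:criterion}(2) concludes the proof.
\end{proof}

\end{document}
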